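# Tight Bounds for Online Vector Covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online vector covering, where vectors in $[0,1]^d$ arrive one at a time and are placed irrevocably in bins. The goal is to bring as many bins as possible to load $1$ in every coordinate. Since the work of Alon et al. (1998), the optimal competitive ratio has been known only to lie between $d+1/2$ and $2d$. We determine it up to an additive constant by giving a deterministic $(d+O(1))$-competitive algorithm. We also show that no randomized algorithm beats $d+1$, and that the natural candidate $d+1$ is itself unattainable for $d\ge3$. Finally, we determine the order of the ratio for Epstein's (2001) variant with prefix bins, in which partly covered bins earn a partial reward. It is $\Theta(d)$, whereas the previous lower bound was $\Omega(\log d)$.

## 1 Introduction

Many systems assemble complete units from partial resources that arrive over time. A cluster groups machines until a job has enough of every resource, and a sensor network groups devices until every target is watched. These decisions are hard to undo, and a unit that lacks even one resource may be worthless. *Online vector covering* models this situation: items are vectors, units are bins, and a bin counts once its load reaches $1$ in all $d$ coordinates.

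In one dimension, Next Fit is $2$-competitive (Assmann et al., 1984), and this is optimal (Csirik and Totik, 1988). For $d\ge2$, Alon et al. (1998) gave algorithms with ratio arbitrarily close to $2d$ and proved a lower bound of $d+1/2$. Sandeep (2021) lists these as the best online bounds, and we know of no later published improvement. Epstein (2001) studied bins that are also rewarded for covering only a prefix of the coordinates. She proved a lower bound of $\Omega(\log d)$, which is exponentially smaller than the trivial upper bound of $2d$.

The bound $2d$ combines two losses. Dividing the items among $d$ competing coordinates costs a factor of $d$, and overshooting the threshold with large items costs a factor of $2$. We ask whether these losses must multiply, and whether partial rewards remove the first one.

### 1.1 Our Contributions and Paper Outline

**1. Lower bounds for randomized algorithms (Section 3).** Every algorithm has ratio at least $d+1$. For $d\ge3$, the ratio is at least $d+1+10^{-6}$ (Theorem 3.2). Thus an adversary can make an algorithm pay for overshooting in more than one coordinate.

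**2. A tight bound for prefix bins (Section 4).** The optimal ratio with prefix bins is $\Theta(d)$, with or without randomization (Theorem 4.1). Up to a constant factor, it is optimal to ignore every coordinate except the first.

**3. An algorithm with ratio $d+O(1)$ (Section 5).** Overshooting costs only an absolute additive constant, however large $d$ is (Theorem 5.3). Together with the first result, this shows that the optimal ratio is $d+\Theta(1)$.

## 2 Preliminaries and Related Work

We write $[d]=\{1,\dots,d\}$. The notation $O(\cdot)$ hides absolute constants, while $O_d(\cdot)$ may depend on $d$.

Items $v\in[0,1]^d$ arrive online, and each is placed at once in one of infinitely many bins. A bin is *covered in coordinate $j$* if its items sum to at least $1$ in that coordinate. It is *covered* if this holds for all $j$. Let $S_j$ be the total size in coordinate $j$ of the items seen so far. The offline optimum satisfies $\mathrm{OPT}\le\min_jS_j$.

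### 2.1 Competitive Ratio and Adversaries

**Definition 2.1.** An algorithm is *$\rho$-competitive* if there is a constant $\beta$, which may depend on $d$, such that $\mathbb E[\mathrm{ALG}]\ge\mathrm{OPT}/\rho-\beta$ on every input.

Earlier papers state their bounds in terms of $1/\rho$. Our lower bounds hold against a non-adaptive adversary, whose input depends on the algorithm but not on its random choices. Our algorithm is deterministic.

### 2.2 Prefix Bins

In the *prefix model*, the algorithm gives each bin a type $\ell\in[d]$. A bin of type $\ell$ earns $\ell$ if it is covered in coordinates $1,\dots,\ell$, and earns nothing otherwise. Here ALG and OPT denote total earnings. Our lower bound holds even if the types are chosen after the input ends.

### 2.3 Other Related Work

**Online Fair Division.** Dividing items among coordinates is a fair division problem. Kawase and Sumita (2022) show that each of $n$ agents can asymptotically receive almost $1/n$ of her total value. Choo et al. (2026) obtain approximate proportionality by greedily minimizing a sum of reciprocal slacks; see also Neoh and Teh (2026). Lemma 5.1 adapts their potential argument to changing shares and countably many agents.

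**Online Disjoint Set Covers.** For binary items, the ratio $O(\log^2d)$ is achievable (Emek et al., 2019; Bienkowski et al., 2024). Our doubling palettes of bins and our derandomized shared tickets come from this line of work; see also Pananjady et al. (2014). Our size classes follow the Harmonic algorithm of Lee and Lee (1985).

## 3 Ratio $d+1$ Fails in General

As in the lower bound of Alon et al. (1998), we use coordinates on very different scales. The next lemma shows that such coordinates cannot share items.

**Lemma 3.1.** *Let $0<\delta\le1/2$, and let a batch of $M$ copies of an item $v$ arrive. Let $J$ be a set of coordinates in which $v$ is positive and any two of its entries differ by a factor of at least $\delta^{-3}$. Suppose that earlier items have total size at most $\delta^2Mv_j$ in each $j\in J$.*

*Let $Y_j$ count the batch items in bins that hold at least $(1-\delta)/v_j$ and fewer than $1/(\delta v_j)$ batch items. Then no item is counted by two of the $Y_j$. Moreover, after the batch, the number of bins covered in $j\in J$ is at most*
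$$\frac{v_jY_j}{1-\delta}+2\delta Mv_j .$$

*Proof.* The ranges defining the $Y_j$ are disjoint. At most $\delta Mv_j$ bins have earlier load at least $\delta$ in coordinate $j$. At most $\delta Mv_j$ bins hold $1/(\delta v_j)$ or more batch items. Every other bin covered in $j$ contributes at least $(1-\delta)/v_j$ to $Y_j$. ∎

**Theorem 3.2.** *Every randomized algorithm for online vector covering has ratio at least $d+1$. For $d\ge3$, its ratio is at least $d+1+10^{-6}$.*

*Proof idea.* Consider items that are almost $1$ in one coordinate and tiny, on separated scales, in all others. They exhaust a ratio of $d+1$: the large coordinate takes two units and every other coordinate takes one. Two suitable batches therefore almost determine the algorithm's bins.

A third batch is large in coordinates $1$ and $3$, and has size $1/8$ in coordinate $2$. The two large coordinates now mostly need different bins, so the algorithm pays for overshooting twice. The full proof is in Appendix A. ∎

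## 4 Prefix Bins

To make a single level of coverage hard at all prefix lengths, we attack many candidate levels in a pipeline. The algorithm cannot protect all stages of the pipeline at once.

**Theorem 4.1.** *In the prefix model, there is a deterministic $2d$-competitive algorithm, and every randomized algorithm has ratio at least $d/65$.*

*Proof.* Next Fit on coordinate $1$, using bins of type $1$, earns at least $(S_1-1)/2$. Since $\mathrm{OPT}\le dS_1$, the upper bound follows.

For the lower bound we may assume $d\ge4$. Choose $h$ with $2^{h+2}\le d<2^{h+3}$, and let $\delta=1/(8d)$. Split an initial segment of $[d]$ into consecutive blocks $B_0,\dots,B_h$ with $|B_i|=2^{i+1}-1$.

Fix a large integer $\Lambda$. The *levels* are the numbers $\Lambda\delta^{-3k}$ for $1\le k\le(h+1)2^h$, and $M$ is the largest of them. Split the levels, in increasing order, into *generations* $0,\dots,h$ of $2^h$ levels each.

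**The rounds.** There are rounds $0,\dots,2h$, each a batch of $M$ identical items. For $i=h,\dots,0$, generation $g$ is at *stage* $i$ in round $g+h-i$. At that time $2^i$ of its levels are *alive*. Each of these levels $L$ is assigned its own coordinate of $B_i$, in which the round's item has size $L/M$. All unassigned entries of the item are zero.

We never reassign a coordinate while its level is alive. This is possible because generations at stages below $i$ hold at most $2^{i-1}+\dots+1=2^i-1$ coordinates of $B_i$.

All earlier load in a newly assigned coordinate comes from distinct smaller levels, so it totals at most $\delta^2L$. Hence Lemma 3.1 applies to the coordinates assigned in a round. Call $q=\mathbb E[Y_j]/M$ the *share* of coordinate $j$ and of its level $L$. The shares in a round sum to at most $1$, and the expected number of bins covered in $j$ after the round is at most $(2q+2\delta)L$.

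Let $Q_{g,i}$ be the total share of generation $g$ at stage $i$. After a stage $i\ge1$, we keep alive the $2^{i-1}$ levels with the smallest shares. Each survivor has share at most $2^{1-i}Q_{g,i}$, and this bound is trivial for the single level at stage $0$. These choices depend only on expectations, so the input is non-adaptive.

**The final batch.** There are $2h+1$ rounds and $h+1$ generations, so some generation $g$ has $\sum_iQ_{g,i}\le2$. Let $L$ be its last surviving level, and let $j_i\in B_i$ be the coordinate assigned to $L$ at stage $i$. Stop after round $g+h$, and append $L$ items that are $0$ in $j_0,\dots,j_h$ and $1$ elsewhere. Spreading every batch evenly over $L$ bins covers all of them, so $\mathrm{OPT}\ge dL$.

Consider a bin in which the algorithm earns something. Let $i$ be largest such that its covered prefix contains $B_0\cup\dots\cup B_i$; such an $i$ exists because $B_0=\{1\}$. The bin earns less than $2^{i+3}$ and is covered in $j_i$. Coordinate $j_i$ receives no load after it is assigned to $L$. Therefore
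$$\mathbb E[\mathrm{ALG}]\le\sum_{i=0}^h2^{i+3}\bigl(2^{2-i}Q_{g,i}+2\delta\bigr)L\le64L+8d\delta L=65L .$$
Since $L\ge\Lambda$ is arbitrarily large, the ratio is at least $d/65$. ∎

## 5 An Algorithm with Ratio $d+O(1)$

Assume $d\ge2$. We first show how to round a fractional plan online, and then describe the plan.

### 5.1 From Requests to Tickets

**Lemma 5.1.** *Let $0<\delta\le1$, and let countably many agents have offsets $b_a>0$ with $\sum_a1/b_a\le\delta/2$. Goods arrive with values $u_a\in[0,1]$ and shares $p_a\ge0$, which may depend on the past. For each good, finitely many shares are positive and $\sum_ap_a\le1$.*

*A deterministic rule gives each good to nobody or to one agent with positive share, so that every agent always holds value at least $(1-\delta)\sum p_au_a-b_a$. The sum is over the goods seen so far.*

*Proof.* Let $z_a$ be the slack in agent $a$'s inequality. We maintain $z_a>0$ and $\Phi=\sum_a1/z_a\le\delta/2$, which together imply $z_a\ge2/\delta$.

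Suppose that we give the next good to $a$ with probability $p_a$. The change $\xi$ in $z_a$ satisfies $\xi\ge-1$, $\mathbb E\xi=\delta p_au_a$ and $\mathbb E\xi^2\le p_au_a$. Since $z_a+\xi\ge1/\delta$,
$$\mathbb E\frac1{z_a+\xi}=\frac1{z_a}-\frac{\mathbb E\xi}{z_a^2}+\mathbb E\frac{\xi^2}{z_a^2(z_a+\xi)}\le\frac1{z_a}.$$
Thus some outcome of positive probability does not increase $\Phi$, and we choose it. ∎

For each $\ell\ge0$, reserve a *palette* $P_\ell$ of $2^\ell$ bins. A *kind* consists of a palette, a role (*direct*, *shared* or *repair*), and a nonempty set $I\subseteq[d]$.

When an item $v$ arrives, the plan *requests* finitely many distinct kinds. Each request has a *rate* $z>0$ and satisfies $v_I:=\min_{j\in I}v_j>0$. Its *price* is
$$z\,\frac{w(v_I)}{v_I},\qquad\text{where}\quad w(s)=1+\frac1{\min\{d,\lfloor1/s\rfloor\}}\le\min\Bigl\{2,\;1+2s+\frac1d\Bigr\}.$$

**Lemma 5.2.** *Suppose that the total price in every step is at most $\Gamma$, and let $\rho=\Gamma(1+1/d)$. Items can be placed online, while issuing* tickets*, so that the following hold.*

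1. *Each step issues at most one ticket. Its kind is requested in that step, and we may put it on any bin of its palette.*
2. *For each kind of palette $\ell$, the number of tickets is at least its total requested rate divided by $\rho$, minus $O_d((\ell+1)^2)$.*
3. *For all but $O_d(1)$ tickets of each palette, the bin carrying the ticket is covered in every coordinate of the ticket's set $I$.*

*Proof.* Create an agent for each kind and each $k\in[d]$, so that a palette has at most $K=3d2^d$ agents. Apply Lemma 5.1 with $\delta=1/(d+1)$ and offsets $4K(\ell+1)^2/\delta$.

A request is handled by the agent of its kind with $k=\min\{d,\lfloor1/v_I\rfloor\}$. This agent has value $v_I/w(v_I)$, and its share is the price divided by $\Gamma$. The product of the two is $z/\Gamma$. Items given to nobody go to a spare bin.

Each agent runs Next Fit on the sizes $v_I$ that it receives. When it starts a bundle, it issues a ticket, and all items of the bundle go to that ticket's bin. It closes the bundle once the sizes sum to at least $1$.

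A bundle has total size below $1+1/k$, and hence value below $1$. So an agent's number of tickets is at least the value it received, which gives (2). Each agent has at most one unclosed bundle, which gives (3). ∎

### 5.2 The Plan

Fix $\rho\ge4$, to be chosen later. Define
$$L_j=1+\frac{S_j}{\rho},\qquad R(x)=\sum_{i\in[d]}\frac{2\sqrt{L_i}}{\sqrt{L_i}+\sqrt x},\qquad R_j=R(L_j),\qquad T_j=L_j\bigl(1+R_j^{-3/2}\bigr).$$
The quantity $R_j\ge1$ is a smoothed rank of coordinate $j$, counted from the top. The target $T_j$ exceeds $L_j$ by a reserve. This reserve shrinks when other coordinates grow, which sometimes lets us skip coordinate $j$.

The *position* $x_j$ is the largest value of $T_j$ so far. Thus $L_j\le x_j\le2L_j$, and initially $x_j<2$. In each step, let $y_j$ be $\rho$ times the increase of $x_j$. All other quantities refer to the start of the step. We write $\hat R_\ell=R(2^\ell)$ and use the following terms.

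- Coordinate $j$ is *in palette $\ell$* if $2^\ell\le x_j<2^{\ell+1}$.
- Palette $\ell$ is *crowded* if at least $\hat R_\ell^{0.9}$ coordinates are in it.
- Palette $\ell\ge2$ is *open* if one of the palettes $\ell-2,\ell-1,\ell$ is crowded.
- Coordinate $j$ is *prepared* for $\ell\ge2$ if palette $\ell$ was open in every step that $j$ spent in palettes $\ell-2$ and $\ell-1$. All coordinates count as prepared for palettes $0$ and $1$.
- $D_\ell$ is the set of coordinates that are in palette $\ell$ and not prepared for it.

For each $\ell\ge2$, number the coordinates in the order in which they enter palette $\ell-2$, breaking ties arbitrarily. Let $n_j$ be the number of $j$; the palette will be clear from context.

A bin is *promised to $j$* if it carries a ticket whose set contains $j$. For each $j\in D_\ell$ we keep a set $C_j\subseteq P_\ell$ of promised bins, initially empty. These sets will form a chain under inclusion. A pair $\{i,j\}\subseteq D_\ell$ with $C_j\subseteq C_i$ is *admissible* if no third $k\in D_\ell$ has $C_j\subsetneq C_k\subseteq C_i$.

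> **Algorithm 1.** When an item $v$ arrives, make the following requests for each palette $\ell$, omitting those of rate zero.
>
> 1. **Direct.** Choose $\lfloor|D_\ell|/3\rfloor$ disjoint admissible pairs. Request each pair $\{i,j\}$ at rate $\min\{y_i,y_j\}$. Request each singleton $\{j\}\subseteq D_\ell$ at the rate that brings the total for $j$ to $y_j$.
> 2. **Shared.** If $\ell$ is open, group the coordinates $j$ in palette $\ell-2$ with $y_j>0$ according to $\lfloor\log_2v_j\rfloor$. Request each group $I$ at rate $64\ln(32\hat R_{\ell-2}^4)\,v_I$.
> 3. **Repair.** If $\ell$ is open, request $\{j\}$ at rate $12y_j/n_j^2$ for each $j$ in palette $\ell-1$.
>
> Place the item using Lemma 5.2.

Tickets of palette $\ell$ are put on bins as follows.

**Direct tickets.** A *next bin* for $j$ is a bin of $P_\ell\setminus C_j$ that lies in every $C_k$, $k\in D_\ell$, strictly containing $C_j$. A ticket for $\{j\}$ goes on a next bin for $j$, which joins $C_j$. A ticket for a pair with $C_j\subseteq C_i$ goes on a next bin for $i$, which joins both sets. If $C_i=P_\ell$, we treat it as a ticket for $\{j\}$.

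**Shared tickets.** Let $N_j$ count the shared tickets of this palette that contain $j$, and let $U_j$ count the bins of $P_\ell$ carrying none of them. We choose the bin that minimizes
$$\Psi=\sum_jn_j^{-2}\,U_j\,(1-2^{-\ell})^{-N_j}.$$
Coordinates that have not reached palette $\ell-2$ take the unused numbers in any order.

**Repair tickets.** A ticket for $\{j\}$ goes on a bin not yet promised to $j$.

A ticket for which no suitable bin exists goes on any bin of $P_\ell$.

**Theorem 5.3.** *There is an absolute constant $C$ such that, for a suitable $\rho$, Algorithm 1 covers at least $\min_jS_j/(d+C)-O_d(1)$ bins. In particular, it is $(d+C)$-competitive.*

*Proof sketch.* Serving coordinate $j$ alone costs about $1+O(v_j)$. The total exceeds $d$ substantially only if many coordinates of $v$ are large. Let $R$ be the smoothed rank of the lowest large coordinate.

Coordinates far above it are skipped, because their reserves shrink. Among the others, few are unprepared, and prepared coordinates need no direct requests. This saves $\Omega(R)$, against an excess of $O(R^{0.9}\log R)$.

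Preparation has polylogarithmic price and occurs only near a crowded palette. There, two paired coordinates either have similar sizes and share tickets, or have very different sizes and the smaller one draws on its reserve. The resulting savings pay for the preparation. The full proof is in Appendix B. ∎

**Discussion.** We have not optimized $C$, and the value given by our proof is very large. The theorem therefore improves on $2d$ only for large $d$. The additive term $O_d(1)$ is exponential in $d$.

## 6 Conclusion

We showed that the optimal ratio for online vector covering is $d+\Theta(1)$, so the losses from competition and from overshooting add rather than multiply. With prefix bins the ratio is $\Theta(d)$, so rewards for prefixes do not remove the competition between coordinates.

The exact ratio remains open. Theorem 3.2 shows that it is not $d+1$ once $d\ge3$. What is its value for $d=3$, and can the constant in Theorem 5.3 be made small?

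# Appendix

## A Omitted Proofs from Section 3

### A.1 Proof of Theorem 3.2

Suppose that an algorithm is $\rho$-competitive, and write $\rho=d+1+c$. For a nonempty $J\subseteq[d]$, let $\mathrm{OPT}_J$ be the largest number of bins that the items so far can cover in all coordinates of $J$. The adversary could append $\mathrm{OPT}_J$ items that are $0$ on $J$ and $1$ elsewhere. Hence, at every time,
$$\mathbb E[\text{number of bins covered in all of }J]\ge\mathrm{OPT}_J/\rho-\beta.\tag{1}$$

**The input.** Choose integers $1/\delta\ge16$ and $H\ge1$. Put $\tau=\delta^3$ and $\varepsilon=1/(400H)$, and let $D$ be a multiple of $4000\,H!\,\tau^{-d}$.

We start with the averaging argument of Csirik and Totik (1988). Release $D$ *dust* items $(\varepsilon,0,\dots,0)$, and let $e_i$ be the expected number of bins holding at least $i$ of them. Since $\sum_{i\le H}e_i\le D$, some $i\le H$ satisfies $e_i\le D/(i\sum_{k\le H}1/k)$. Set
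$$\gamma=i\varepsilon\le1/400,\qquad N=D/(10i),\qquad n=N/\rho .$$
Then release three phases, consisting of $9N$ copies of $A$, $3N$ copies of $B$, and $N$ copies of $C$, where
$$\begin{aligned}A&=(1-\gamma,\ \tau,\ \tau^2,\ \dots,\ \tau^{d-1}),\\B&=(1/400,\ 1-3\tau,\ \tau,\ \dots,\ \tau^{d-2}),\\C&=(1-\gamma,\ 1/8,\ 1-3\tau,\ \tau,\ \dots,\ \tau^{d-3}).\end{aligned}$$
For $d\le2$, only the first phase is released.

We write $o(n)$ for terms whose ratio to $n$ can be made arbitrarily small by taking $\delta$ small, $H$ large, and then $D$ large.

**Budgets.** Discard every bin that holds at least $i$ dust items, or at least $1/\delta$ items of a single phase. The expected number of such bins is at most $e_i+13\delta N=o(n)$. Each remaining bin has dust load less than $\gamma$.

Let phase $p$ have $M$ items. Lemma 3.1 applies to its coordinates $j>p$: their sizes are $\tau^{j-p}$, and their earlier load is at most $12N\tau^{j-p+1}\le\delta^2M\tau^{j-p}$. Also $\mathrm{OPT}_{\{j\}}\ge M\tau^{j-p}$. By (1) and the lemma, $\mathbb E[Y_j]\ge M/\rho-o(n)$.

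All items counted by the $Y_j$ lie in discarded bins. So, in expectation, at most $(p+1+c)M/\rho+o(n)$ items of phase $p$ lie in the remaining bins.

From now on, all counts are expectations over the remaining bins, and we suppress $o(n)$ terms. Let $a,b,m$ denote a bin's numbers of items from the three phases. We have shown
$$\sum a\le(2+c)\,9n,\qquad\sum b\le(3+c)\,3n,\qquad\sum m\le(4+c)\,n.\tag{2}$$

**Phase 1.** One item $A$ and $i$ dust items cover coordinate $1$, so $\mathrm{OPT}_{\{1\}}\ge9N$. A remaining bin needs $a\ge2$ to cover coordinate $1$. By (1), at least $9n$ bins have $a\ge2$.

Let $I_1$ count the bins with $a\notin\{0,2\}$, and let $U$ count those with $a=2$. By (2),
$$I_1\le\sum\bigl(a-2\cdot\mathbf 1[a\ge2]\bigr)\le9cn,\qquad U\le9n+4.5cn .$$
This forces $c\ge0$ and proves the first claim. For the second claim, let $d\ge3$. It suffices to rule out $c=10^{-6}$.

**Phase 2.** Now $\mathrm{OPT}_{\{1\}}\ge9N+3N/400$. Also $\mathrm{OPT}_{\{1,2\}}\ge3N$, using three items $A$ and one item $B$ per bin.

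Let $Z$ count the bins with $a=0$ and $b\ge400$, and let $V$ count those with $a=2$ and $b\ge2$. Call a bin *clean* if $(a,b)\in\{(0,0),(2,0),(2,2)\}$. Let $I_2$ count the non-clean bins not counted by $I_1$ or $Z$.

A bin with $a\in\{0,2\}$ covers coordinate $1$ only if it is counted by $U$ or $Z$. It covers both coordinates $1$ and $2$ only if it is counted by $V$ or $Z$. Hence (1) and (2) give
$$Z\ge\frac{3n}{400}-13.5cn,\qquad V+Z\ge3n-9cn,\qquad2V+400Z+I_2\le(9+3c)n .$$
Let $\alpha'$ and $\alpha$ be the slacks in the first and second inequalities. Substituting into the third gives
$$2\alpha+398\alpha'+I_2\le(0.015+5394c)n\le0.021n .$$
Consequently $U\le9.001n$ and $V\le3.011n$. The number of non-clean bins is $I=I_1+Z+I_2\le0.029n$.

**Phase 3.** We now have three bounds on the optimum:

- $\mathrm{OPT}_{\{1\}}\ge10N$, by completing every $A$ and every $C$ with dust;
- $\mathrm{OPT}_{\{2\}}\ge3N+N/8$, by adding bins of eight items $C$ to the bins used above;
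- $\mathrm{OPT}_{\{2,3\}}\ge N$, using three items $B$ and one item $C$ per bin.

Among the clean bins, let $P$ count those with $a=0$ and $m\ge2$. Let $Q$ count those with $b=0$ and $m\ge8$. Let $T$ count those that have $m\ge2$ and also have $b=2$ or $m\ge8$.

A clean bin covers coordinate $1$ only if $a=2$ or $m\ge2$. It covers coordinate $2$ only if $b=2$ or $m\ge8$. It covers coordinate $3$ only if $m\ge2$, since $1-3\tau+2\tau+2\tau^2<1$. By (1),
$$P\ge10n-U-I\ge0.97n,\qquad Q\ge3.125n-V-I\ge0.085n,\qquad T\ge n-I\ge0.97n .$$
Checking the three clean types shows that each clean bin contributes at most $m$ to $2P+2T+4Q$. Thus $\sum m\ge4.22n$, which contradicts (2). ∎

## B Omitted Proofs from Section 5

### B.1 Ranks and Rates

The following facts are immediate from the definition of $R$.

- **(R1)** $R(x)$ does not decrease over time. For $x\le x'$, we have $R(x')\le R(x)\le\sqrt{x'/x}\,R(x')$.
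- **(R2)** $R_j\ge|\{i:L_i\ge L_j\}|$. Hence $\sum_jR_j^{-3/2}\le3$ and $\sum_jR_j^{-2}\le2$.
- **(R3)** If $j$ is in palette $\ell$, then $2^{\ell-1}\le L_j<2^{\ell+1}$. So $R_j$ and $\hat R_\ell$ are within a factor of $\sqrt2$, and at most $2\hat R_\ell$ coordinates are in palettes $\ell$ or higher.

**Lemma B.1.** *If $y_j>0$, then*
$$y_j\le\bigl(1+3R_j^{-3/2}\bigr)v_j-\frac{R_j^{-5/2}}{40}\sum_{i\ne j:\,L_i\le4L_j}\sqrt{L_j/L_i}\;v_i.\tag{3}$$
*In particular, $y_j\le4v_j$ always holds, and a position moves by at most $1$ per step.*

*Proof.* If $y_j>0$, then $y_j$ is at most $\rho$ times the change in $T_j$. The summand $i=j$ of $R_j$ is constant. Differentiating, for $i\ne j$,
$$\frac{\partial T_j}{\partial L_j}=1+R_j^{-3/2}+\frac32R_j^{-5/2}\sum_{k\ne j}\frac{\sqrt{L_kL_j}}{(\sqrt{L_k}+\sqrt{L_j})^2}\le1+\frac74R_j^{-3/2},$$
$$\frac{\partial T_j}{\partial L_i}=-\frac32R_j^{-5/2}\,\frac{\sqrt{L_j/L_i}}{\bigl(1+\sqrt{L_i/L_j}\bigr)^2}.$$
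During the step, the vector $L$ moves along a segment by $v/\rho$. Each entry grows by a factor of at most $2$, so $R_j$ changes by a factor of at most $\sqrt2$. Integrating along the segment gives (3), because
$$\tfrac74\,2^{3/4}<3\qquad\text{and}\qquad\tfrac32\,2^{-7/4}(1+\sqrt8)^{-2}>\tfrac1{40}.\qquad∎$$

### B.2 Unprepared Coordinates

**Lemma B.2.** *In every step, the sets $C_j$ for $j\in D_\ell$ form a chain, and $\lfloor|D_\ell|/3\rfloor$ disjoint admissible pairs exist. Each direct ticket containing $j$ enlarges $C_j$ by one bin, unless $C_j=P_\ell$.*

*Proof.* Adding an empty set or removing a set preserves the chain. A next bin for $j$ exists whenever $C_j\ne P_\ell$, and adding it to $C_j$ preserves the chain.

For an admissible pair with $C_j\subseteq C_i$, every third set either strictly contains $C_i$ or is contained in $C_j$. So adding a next bin for $i$ to both sets also preserves the chain.

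Finally, sort the sets by size and split them into consecutive triples. If two sets in a triple are equal, their coordinates form an admissible pair. Otherwise the two smaller sets give one. ∎

**Lemma B.3.** *In every step, $|D_\ell|\le5\hat R_\ell^{0.9}$.*

*Proof.* For each $j\in D_\ell$, select a step in which $j$ was in palette $\ell-2$ or $\ell-1$ while palette $\ell$ was not open. In the latest selected step, every member of $D_\ell$ was in one of the palettes $\ell-2,\ell-1,\ell$. None of these was crowded. By (R1),
$$|D_\ell|\le(2^{0.9}+2^{0.45}+1)\hat R_\ell^{0.9}\le5\hat R_\ell^{0.9}.\qquad∎$$

### B.3 The Price of a Step

**Lemma B.4.** *There is an absolute constant $C_0\ge4$ such that, for every $\rho\ge4$, the total price in each step is at most $d+C_0$.*

*Proof.* Call $j$ *busy* if it belongs to some $D_\ell$ and $y_j>0$, and call it *idle* otherwise. Put $g_j=y_j/v_j$ for busy $j$ and $g_j=0$ for idle $j$. The *saving* of $j$ is
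$$e_j=1+3R_j^{-3/2}-g_j .$$
By (3), $e_j\ge0$. Idle coordinates have $e_j\ge1$.

The saving of a chosen pair is $f_{ij}=\min\{y_i,y_j\}/\max\{v_i,v_j\}$ if both members are busy, and $0$ otherwise. Let $G_\ell$ be the total saving of the coordinates and pairs in palette $\ell$, and let $G=\sum_\ell G_\ell$.

Without pairs, the direct requests would have price $\sum_{j\text{ busy}}g_jw(v_j)$. A pair request has the same price per unit of rate as a singleton request for its member of smaller size, so it lowers the total by at least $f_{ij}$. Using $g_j\le4$, $w(s)\le1+2s+1/d$ and (R2), the direct requests have total price at most
$$d+13+8\sum_{j\text{ busy}}v_j-G.\tag{4}$$
The lemma follows from (4) and the next two claims.

**Claim 1.** *The shared and repair requests have total price at most $G/2+O(1)$.*

Let palette $\ell$ be open. If $i$ and $j$ are in palette $\ell-2$ and $y_j>0$, then (3) gives $v_i\le320R_j^{5/2}v_j$. So there are $O(\log(2+\hat R_{\ell-2}))$ groups, each of price $O(\log(2+\hat R_{\ell-2}))$. The repair requests have price at most $\sum_j96/n_j^2=O(1)$.

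Charge these prices to a crowded palette $m\in\{\ell-2,\ell-1,\ell\}$. Each crowded palette $m$ is charged at most three times. By (R1), its total charge is $O(\log^2(2+\hat R_m))$.

We show that $G_m=\Omega(\hat R_m^{0.1})$ when $m$ is crowded and $\hat R_m$ exceeds an absolute constant. If at least half of its coordinates are prepared for it, they are idle, and $G_m\ge\hat R_m^{0.9}/2$.

Otherwise there are $q\ge\hat R_m^{0.9}/7$ chosen pairs. Let $s$ be the sum of $v_k$ over their members. At least half of the pairs have both sizes at most $2s/q$. Take such a pair, named so that $v_i\ge v_j$.

If $g_i\le1/2$ or $g_j\le1/2$, then $e_i+e_j\ge1/2$. Otherwise both members are busy and $f_{ij}\ge v_j/(2v_i)$. Moreover $s-v_j\ge s/2$, so (3) and (R3) give $e_j\ge\kappa s/v_j$ with $\kappa=\Omega(\hat R_m^{-5/2})$. By the AM–GM inequality,
$$f_{ij}+e_j\ge2\sqrt{\frac{\kappa s}{2v_i}}\ge\sqrt{\kappa q}.$$
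Therefore
$$G_m\ge\frac q2\min\Bigl\{\frac12,\sqrt{\kappa q}\Bigr\}=\Omega\bigl(\hat R_m^{1.35-1.25}\bigr)=\Omega\bigl(\hat R_m^{0.1}\bigr).$$

Hence there is an absolute constant $R_*$ such that the charge to $m$ is at most $G_m/2$ whenever $\hat R_m\ge R_*$. Crowded palettes are nonempty. Applying (R3) to the lowest crowded palette with $\hat R_m<R_*$ shows that there are at most $2R_*$ such palettes. Each is charged $O(1)$, which proves Claim 1.

**Claim 2.** *We have $8\sum_{j\text{ busy}}v_j\le G/2+O(1)$.*

Call $j$ *large* if $v_j\ge R_j^{-2}$. By (R2), the other coordinates have total size at most $2$. If no coordinate is large, we are done. Otherwise let $i$ be a large coordinate with the least $L_i$, and put $R=R_i\ge1$.

Suppose that $j\ne i$ is busy and $L_j\ge L_i$. Then $R_j\le R$, and (3) gives
$$4\ge\tfrac1{40}R^{-9/2}\sqrt{L_j/L_i}.$$
So $L_j=O(R^9L_i)$. The busy coordinates with $L_j\ge L_i$ thus lie in $O(\log2R)$ palettes, each with $\hat R_\ell\le\sqrt2R$. By Lemma B.3, there are $O(R^{0.9}\log2R)$ of them. They include all large busy coordinates, so
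$$\sum_{j\text{ busy}}v_j\le2+O(R^{0.9}\log2R).\tag{5}$$

Next we count idle coordinates. In the sum defining $R=R(L_i)$, coordinate $j$ contributes at most $2\min\{1,\sqrt{L_j/L_i}\}$. The busy coordinates with $L_j\ge L_i$ contribute $O(R^{0.9}\log2R)$ in total.

A busy coordinate with $L_j<L_i$ lies in a palette $\ell$ with $\lambda:=L_i/2^\ell>1/2$, and it contributes $O(\lambda^{-1/2})$. By (R1), $\hat R_\ell\le\sqrt{2\lambda}\,R$. By Lemma B.3, the busy coordinates of this palette contribute $O(R^{0.9}\lambda^{-0.05})$. The sum over $\ell$ is geometric and equals $O(R^{0.9})$.

So at least $R/2-O(R^{0.9}\log2R)$ coordinates are idle, and $G$ is at least this number. Together with (5),
$$8\sum_{j\text{ busy}}v_j-\frac G2\le16+O(R^{0.9}\log2R)-\frac R4=O(1).$$
This proves Claim 2 and the lemma. ∎

### B.4 Proof of Theorem 5.3

Take $\Gamma=d+C_0$ and $\rho=\Gamma(1+1/d)$. By Lemma B.4, Lemma 5.2 applies. Let $E_\ell=O_d((\ell+1)^2)$, with $E_\ell\ge8$, bound the total shortfall in Lemma 5.2(2) over all kinds of palette $\ell$.

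A coordinate enters palette $m$ at a position of at most $2^m+1$. Hence the sum of $y_j/\rho$ over the steps that $j$ has spent in palette $m$ is at least
$$\min\{2^m,\,x_j-2^m\}-1.\tag{6}$$
Fix a palette $\ell$ that every coordinate has reached by the end of the input, and let $W=2^\ell$.

**Prepared coordinates.** We claim that a coordinate $j$ prepared for $\ell$ is promised all but $E_\ell$ bins of $P_\ell$. We may assume $W>E_\ell$.

Initially $\Psi<2W$. Putting a shared ticket on a uniformly random bin leaves $\Psi$ unchanged in expectation, so our choice never increases it. Therefore
$$U_j\le2Wn_j^2e^{-N_j/W}.$$
While $j$ is in palette $\ell-2$, palette $\ell$ is open, and (R3) gives $n_j\le2\hat R_{\ell-2}$. If $y_j>0$, the group $I$ containing $j$ has $v_I\ge v_j/2\ge y_j/8$. So its rate is at least $8\ln(2n_j^4)\,y_j$.

By (6), the sum of $y_j/\rho$ over these steps is at least $W/4-1\ge W/8$. Thus $N_j\ge W\ln(2n_j^4)-E_\ell$, and since $E_\ell<W$, we get $U_j\le3W/n_j^2$.

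Afterwards $j$ crosses palette $\ell-1$, where the sum of $y_j/\rho$ is at least $W/4$. It therefore receives at least $3W/n_j^2-E_\ell$ repair tickets. Each goes on a bin not yet promised to $j$, as long as one exists. This proves the claim.

**Unprepared coordinates.** If $j$ is not prepared for $\ell$, then (6) and Lemma B.2 give
$$|C_j|\ge\min\{W,\,x_j-W\}-1-E_\ell .$$
Such a coordinate misses at most $E_\ell+1$ bins of $P_\ell$ if it has left the palette. The sets $C_j$ of those still in the palette form a chain, so their intersection is the smallest of them.

**Counting covered bins.** Let $x=\min_jx_j$ at the end of the input. By the two cases above, at least
$$\min\{W,\,x-W\}-d(E_\ell+1)$$
bins of $P_\ell$ are promised to every coordinate. By Lemma 5.2(3), all but $O_d(1)$ of them are covered. Summing over all $\ell$ with $2^\ell\le x$ gives
$$\mathrm{ALG}\ge x-1-O_d(\log^32x)\ge\frac d{d+1}(x-1)-O_d(1).$$
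Finally, $x-1\ge\min_jS_j/\rho$, and $\rho(1+1/d)=(d+C_0)(1+1/d)^2=d+O(1)$. ∎
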